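\documentclass[12pt,oneside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cP}{\mathscr P}
\newcommand{\cS}{\mathscr S}
\newcommand{\cW}{\mathscr W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bE}{\boldsymbol E}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\ov}{\overline}
\newcommand{\imat}{\sqrt{-1}}
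\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\allowdisplaybreaks

\begin{document}

\title[Sharp remainders for Berezin--Toeplitz operators]{Sharp remainder estimates for products of Berezin--Toeplitz operators with non-smooth symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a compact symplectic manifold the product of two Toeplitz operators with $\cC^k$ symbols has an expansion with remainder $o(p^{-k})$. We find the exact order of the remainder, in operator and Schatten norms, for all pairs of H\"older or Sobolev classes on which it is bounded. Conversely, the decay of the remainder characterizes the H\"older regularity of a symbol.
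\end{abstract}
\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Our aim is to find the exact size of the remainder in the semi-classical expansion of a product of two Berezin--Toeplitz operators, as a function of the regularity of their symbols.

Berezin--Toeplitz quantization, which originates in \cite{Ber,BG}, replaces functions on a phase space by operators on a sequence of Hilbert spaces. The product of functions is recovered when the Planck constant $1/p$ tends to zero. For smooth symbols, the corrections to this limit were obtained on K\"ahler manifolds by Bordemann--Meinrenken--Schlichenmaier \cite{BMS} and Schlichenmaier \cite{Sch}. Ma--Marinescu \cite{MM07,MM08} treated symplectic manifolds with an auxiliary vector bundle, and we work in their setting.

Let $(X,\omega)$ be a compact symplectic manifold with a prequantum line bundle $L$ and a Hermitian vector bundle $E$. Let $P_p$ be the projection onto the kernel of the spin$^c$ Dirac operator of $L^p\otimes E$, and put $T_{f,p}=P_pfP_p$ for a section $f$ of $\End(E)$. By \cite[Theorem 1.1]{MM08} there are bidifferential operators $C_r$, with $C_0(f,g)=fg$, such that
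\begin{equation}\label{rem}
R_{N,p}(f,g):=T_{f,p}T_{g,p}-\sum_{r=0}^{N-1}p^{-r}T_{C_r(f,g),p}
\end{equation}
is $O(p^{-N})$ in operator norm whenever $f$ and $g$ are smooth.

Barron--Ma--Marinescu--Pinsonnault \cite[Theorem 3.1]{BMMP} proved that
\begin{equation}\label{old}
\|R_{\lfloor k/2\rfloor+1,p}(f,g)\|=o(p^{-k/2})\quad\text{for }f,g\in\cC^k .
\end{equation}
Thus each power of $1/p$ costs two derivatives of each symbol. For scalar symbols, Charles \cite{Cha} obtained the bound $Cp^{-N}\sum_{j=0}^{2N}|f|_{\cC^j}|g|_{\cC^{2N-j}}$ for $\|R_{N,p}(f,g)\|$. Charles--Polterovich \cite{CP} had treated $N=1$, and had shown that $\cC^3$ symbols suffice for the commutator formula with error $O(p^{-2})$. On the Fock space, Hagger \cite{Hag} proved the expansion to order $k$ with $2k$ derivatives, and pointed out that the formula itself contains only $k$.

The closest earlier result is due to Aschieri--Ruba--Solovej \cite{ARS}. On complex projective spaces they bound the remainder of order $N$ using only $N$ derivatives of each symbol. For $N=1$, estimates in the K\"ahler case follow from the factorization of $R_{1,p}$ into Hankel operators; see Berndtsson \cite[Appendix]{Bern} and, for a H\"older and a bounded symbol in Schatten norms, Qin \cite[Proposition 1.7]{Qin}. Smooth symbols varying on small scales were studied by Oltman \cite{Olt}.

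We prove that one derivative of each symbol per power of $1/p$ is enough, on every compact symplectic manifold and for every $E$. In place of \eqref{old} we obtain
\begin{equation}\label{new}
\|R_{k+1,p}(f,g)\|=o(p^{-k})\quad\text{for }f,g\in\cC^k .
\end{equation}
In particular, the commutator formula holds with error $o(p^{-1})$ for $\cC^1$ functions. Its error is $O(p^{-2})$ for $\cC^{1,1}$ functions.

These statements come from a complete description on the H\"older scale. Let $\cW^a_\infty$ be the H\"older space $\cC^a$ if $a$ is not an integer, and the space of sections with $a$ bounded derivatives if it is. By Theorems \ref{main} and \ref{lower}, for $p$ large the bilinear map $R_{N,p}$ is bounded on $\cW^a_\infty\times\cW^b_\infty$ \emph{if and only if} $a+b>2N-2$, or $a+b=2N-2$ with $a,b$ integers. In that case its norm is bounded \emph{above and below} by constant multiples of
\begin{equation}\label{rate}
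p^{-(\min(a,N)+\min(b,N))/2}.
\end{equation}
The same holds for symbols with derivatives in $L^{q_1}$ and $L^{q_2}$, in the normalized Schatten norm of exponent $q$, whenever $1/q=1/q_1+1/q_2\leqslant1$. On projective spaces the upper bound for $a=b=N$ is essentially that of \cite{ARS}, whose explicit constants we do not recover.

The rate is also sharp for each individual symbol. If $N-1<a<N$ and $f\in\cW^{N-1}_\infty$, then Theorem \ref{inverse} states that
\begin{equation}\label{iff}
\|R_{N,p}(f^*,f)\|=O(p^{-a})\quad\Longleftrightarrow\quad f\in\cC^a .
\end{equation}

For \eqref{new} to make sense, $C_r$ must have order at most $r$ in each argument, that is, the star product must be natural in the sense of Gutt--Rawnsley \cite{GR}. In the K\"ahler case with $E=\C$ this follows from \cite{KS}. In the symplectic case we know only of the bound $2r$ on the total order \cite{BMMP,Cha}, so we prove naturality as well.

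The main difficulty is that $\Ker(D_p)$ is not defined by Cauchy--Riemann equations. We construct substitutes for these equations, valid to any order in $1/p$. They are semi-classical analogues of the operators annihilating a Toeplitz projector in \cite{BG}, and are organized by a filtration like Fedosov's \cite{Fed}. With them we can move all derivatives onto one of the two symbols. We also expand $1-P_p$ through the inverse of $D_p^2$, an idea used for smooth symbols in \cite{AIK}, and we decompose the symbols dyadically as in \cite{Bony}.

Section \ref{s1} fixes the setting. Section \ref{s2} constructs the corrected Cauchy--Riemann equations. In Section \ref{s3} we prove naturality and an estimate which uses no derivative of the first symbol. The upper bounds and their corollaries are in Section \ref{s4}, the lower bounds in Section \ref{s5}, and \eqref{iff} in Section \ref{s6}.

\section{Toeplitz operators on symplectic manifolds}\label{s1}

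We collect here the known results that we use. They are presented in detail in \cite{MM07,MM08} and summarized in \cite[\S1]{BMMP}.

\subsection{The Dirac operator and the Bergman kernel}
Let $(X,\omega)$ be compact, of dimension $2n\geqslant2$, with a compatible almost complex structure $J$. Let $g^{TX}$ be any $J$-invariant metric and $\langle\cdot,\cdot\rangle$ its $\C$-bilinear extension. The bundles $L$ and $E$ carry Hermitian metrics and Hermitian connections, and $\frac{\imat}{2\pi}R^L=\omega$.

Put $\bE=\Lambda^\bullet(T^{*(0,1)}X)\otimes E$, and let $I$ be the projection of $\bE$ onto its degree zero part $E$. Let $\nabla$ be the connection on $L^p\otimes\bE$ induced by those of $L$ and $E$ and by the Clifford connection. Let $D_p$ be the associated spin$^c$ Dirac operator. We write
\[
h=p^{-1/2},\qquad H=p^{-1}D_p^2,
\]
and drop the index $p$ from $P_p$, $T_{f,p}$ and $R_{N,p}$. A section $f$ of $\End(E)$ acts on $\bE$ as $\Id\otimes f$. Since $\Ker(D_p)$ is a finite dimensional space of smooth sections, $T_f$ is defined for every distribution $f$. If $X$ is K\"ahler and $L$, $E$ are holomorphic with their Chern connections, then $\Ker(D_p)=H^0(X,L^p\otimes E)$ for large $p$.

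Throughout, $p\geqslant p_0$ with $p_0$ depending only on the geometric data, and $\N=\{0,1,\dots\}$. Constants are independent of $p$, and of the symbols unless these have been fixed.

Define the positive endomorphism $\dot R$ of $T^{(1,0)}X$ by $R^L(w,\ov w')=\langle\dot Rw,\ov w'\rangle$. At a given point, let $\epsilon_1,\dots,\epsilon_n$ be an orthonormal basis of eigenvectors, with eigenvalues $\kappa_j>0$. The Lichnerowicz formula and the spectral gap theorem \cite{MM02} read
\begin{gather}
D_p^2=\nabla^*\nabla-p\textstyle\sum_j\kappa_j+p\,\Omega+\Psi,\qquad \Omega=2\sum_j\kappa_j\,\ov\epsilon^{\,j}\wedge i_{\ov\epsilon_j},\label{lich}\\
\Spec(H)\subset\{0\}\cup[\mu_0,\infty[\,,\qquad\mu_0>0.\label{gap}
\end{gather}
Here $\Psi\in\cC^\infty(X,\End(\bE))$ is independent of $p$. Note that $\Omega\geqslant0$ and $\Ker\Omega=E$.

We need the following facts on the Bergman kernel from Dai--Liu--Ma \cite[Proposition 4.1, Theorem 4.18$'$]{DLM}. It is $O(p^{-\infty})$ at a fixed distance from the diagonal. On the diagonal it has a uniform expansion
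\begin{equation}\label{diag}
P(x,x)\sim\sum_{l\geqslant0}\bb_l(x)p^{n-l},\qquad \bb_0=\rho I,\qquad\rho=\prod_j\frac{\kappa_j}{2\pi}\,\cdot
\end{equation}
In particular $\dim\Ker(D_p)\leqslant Cp^n$. Near $x_0\in X$ use normal coordinates $Z$, and trivialize the bundles by radial parallel transport. Let $\zeta$ be the complex linear coordinates on $T_{x_0}X$ with $\partial/\partial\zeta_j=\kappa_j^{-1/2}\epsilon_j$. Then $\rho\,dZ=\pi^{-n}d\zeta$, where $d\zeta$ is Lebesgue measure. There are $\varepsilon,C_0,M_0>0$ such that, uniformly for $x_0\in X$ and $|hZ|,|hZ'|<\varepsilon$,
\begin{equation}\label{offdiag}
\begin{gathered}
\big|p^{-n}P(hZ,hZ')-\cP(Z,Z')I\big|\leqslant Ch(1+|Z|+|Z'|)^{M_0}e^{-C_0|Z-Z'|}+O(p^{-\infty}),\\
\cP(Z,Z')=\rho\exp\big(-\tfrac12|\zeta|^2-\tfrac12|\zeta'|^2+\zeta\cdot\ov\zeta{}'\big).
\end{gathered}
\end{equation}

Finally, $\|T_f\|\to\sup|f|$ for smooth $f$, by \cite{MM08}. Hence the coefficients of an expansion $\sum_rp^{-r}T_{f_r}$ with smooth $f_r$ are unique. It follows that the $C_r$ define an associative formal product, and that
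\begin{equation}\label{adj}
C_r(f,g)^*=C_r(g^*,f^*),\qquad R_N(f,g)^*=R_N(g^*,f^*).
\end{equation}

\subsection{Estimates at the scale $p^{-1/2}$}
For a section $s$ of $L^p\otimes\bE$ put $\|s\|_{(m)}=\sum_{i\leqslant m}h^i\|\nabla^is\|_{L^2}$. Then
\begin{equation}\label{ell}
\|s\|_{(m+2)}\leqslant C_m\big(\|Hs\|_{(m)}+\|s\|_{(0)}\big),\qquad \sup_X|s|\leqslant Cp^{n/2}\|s\|_{(n+1)} .
\end{equation}
Indeed, in the radial trivialization the connection form of $L^p$ is $p$ times a smooth form vanishing at the centre. After dilating a ball of radius $2h$ to a fixed size, $h\nabla$ and $H$ therefore have coefficients bounded in $\cC^\infty$, and $H$ is uniformly elliptic. One applies the interior elliptic estimate and the Sobolev inequality there, and sums over a covering with bounded overlap.

Let $\cS^k$ be the space of sequences of operators $S$ such that $\|Ss\|_{(m)}\leqslant C_mh^k\|s\|_{L^2}$ for every $m$. We have $H\cS^k\subset\cS^k$, and $P\in\cS^0$ by \eqref{ell}. We normalize the Schatten norms by
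\[
\|A\|_q=\big(p^{-n}\Tr|A|^q\big)^{1/q}\quad(1\leqslant q<\infty),\qquad\|A\|_\infty=\|A\|.
\]
From now on $q,q_1,q_2\in[1,\infty]$ satisfy $1/q=1/q_1+1/q_2$, so that $\|AB\|_q\leqslant\|A\|_{q_1}\|B\|_{q_2}$.

\begin{lemma}\label{schatten}
Let $u$ be a section of $\End(\bE)$.

\emph{(a)} If $S,S'$ are bounded from $L^2$ to $\|\cdot\|_{(n+1)}$ uniformly in $p$, then $\|S'^*uS\|_q\leqslant C\|u\|_{L^q}$.

\emph{(b)} If $S,S'\in\cS^0$ and $Q$ is a differential operator of order $d$ on $\End(\bE)$, then $\|S'^*Q(u)S\|_q\leqslant Ch^{-d}\|u\|_{L^q}$.
\end{lemma}

\begin{proof}
By \eqref{ell}, the map $s\mapsto(Ss)(x)$ has norm at most $Cp^{n/2}$ for each $x$. Hence $\|\phi S\|_2\leqslant C\|\phi\|_{L^2}$ for every section $\phi$ of $\End(\bE)$, and likewise for $S'$. Factoring $u$ into two sections of pointwise norm $|u|^{1/2}$ gives (a) for $q=1$. The case $q=\infty$ is clear, and the others follow by interpolation.

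For (b), write $Q(u)$ as a sum of terms $\nabla_{v_1}\cdots\nabla_{v_i}(Q_0u)$, with $i\leqslant d$ and $Q_0$ of order zero. Each derivative is a commutator with $\nabla_v$. Since $h\nabla_v$ and $h\nabla_v^*$ preserve $\cS^0$, (b) follows from (a).
\end{proof}

\subsection{Spaces of symbols}
For $a\in\N$ let $\cW^a_q$ be the Sobolev space $W^{a,q}(X,\End(E))$. For $a=k+\theta$, with $k\in\N$ and $0<\theta<1$, let $\cW^a_q$ be the Besov space $B^a_{q,\infty}$. It consists of the sections in $W^{k,q}$ whose derivatives of order $k$ satisfy, in charts, $\|\partial^\alpha f(\cdot+y)-\partial^\alpha f\|_{L^q}\leqslant C|y|^\theta$. In both cases we write $|f|_{a,q}$ for the norm. These spaces decrease as $a$ increases. We have $\cW^0_\infty=L^\infty$, $\cW^k_\infty=\cC^{k-1,1}$ for integers $k\geqslant1$, and $\cW^a_\infty=\cC^a$ for $a\notin\N$.

Choose a finite partition of unity $\chi_i$ subordinate to charts trivializing $E$, and cut-off functions $\widetilde\chi_i$ equal to $1$ on the support of $\chi_i$. Let $\phi$ be a Schwartz function whose Fourier transform is $1$ near $0$, and let $\phi_\nu=2^{2n\nu}\phi(2^\nu\cdot)$. For $\nu\in\N$ put
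\[
f_{\leqslant\nu}=\sum_i\widetilde\chi_i\,\big(\phi_\nu*(\chi_if)\big),\qquad f_{>\nu}=f-f_{\leqslant\nu},\qquad f_\nu=f_{\leqslant\nu}-f_{\leqslant\nu-1},
\]
with $f_{\leqslant-1}=0$. Taylor's formula gives the standard bounds, for $j\in\N$,
\begin{equation}\label{LP}
|F|_{j,q}\leqslant C2^{\nu(j-a)}|f|_{a,q}\quad\text{if}\quad
\begin{cases}F=f_\nu,\\ F=f_{\leqslant\nu}\text{ and }j\geqslant a,\\ F=f_{>\nu}\text{ and }j\leqslant a.\end{cases}
\end{equation}
Moreover $|f_{\leqslant\nu}|_{a,q}\leqslant C|f|_{a,q}$. The derivatives of order $\leqslant a$ of $f_{\leqslant\nu}$ converge to those of $f$, in $L^q$ if $q<\infty$, and boundedly in measure if $q=\infty$.

\section{Differential operators acting on the Bergman projection}\label{s2}

For a complex vector field $v$ put $\pi_v=p^{-1}\nabla_v$. A \emph{monomial of weight $2l+i$} is an operator
\[
p^{-l}\,u\,\pi_{v_1}\cdots\pi_{v_i},\qquad l,i\in\N,\quad u\in\cC^\infty(X,\End(\bE)),
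\]
with $u$ and the $v_j$ independent of $p$. The condition $l\geqslant0$ is essential: every derivative is accompanied by a full power of $1/p$. Let $\cD^k$ be the space of finite sums of monomials of weight $\geqslant k$. We have
\begin{equation}\label{rel}
\begin{gathered}
{}[\pi_v,u]=p^{-1}\nabla_vu,\qquad \pi_v^*=-\pi_{\ov v}-p^{-1}\operatorname{div}\ov v,\\
[\pi_v,\pi_{v'}]=p^{-1}R^L(v,v')+p^{-1}\pi_{[v,v']}+p^{-2}R^{\bE}(v,v').
\end{gathered}
\end{equation}
Hence $\cD^j\cD^k\subset\cD^{j+k}$ and $(\cD^k)^*=\cD^k$. Also $\cD^j\cS^k\subset\cS^{j+k}$.

Multiply local orthonormal frames of $T^{(1,0)}X$ by functions whose squares form a partition of unity. This gives global sections $w_1,\dots,w_{n'}$ such that the map $W:\C^{n'}\to T^{(1,0)}X$, $Wc=\sum_jc_jw_j$, satisfies $WW^*=\Id$. The Hermitian matrix
\[
M=2W^*\dot RW+\Id-W^*W
\]
is positive definite, and $\sum_kM_{kj}w_k=2\dot Rw_j$. By \eqref{lich} and \eqref{rel},
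\begin{equation}\label{H}
H=-2p\sum_j\pi_{w_j}\pi_{\ov w_j}+\Omega+\pi_{v_0}+p^{-1}\Psi',
\end{equation}
where the vector field $v_0$ and the endomorphism $\Psi'$ are independent of $p$. Since $R^L$ has type $(1,1)$, we get from \eqref{rel} and \eqref{H}
\begin{gather}
[H,u]=[\Omega,u]-2\sum_j\big((\nabla_{w_j}u)\pi_{\ov w_j}+(\nabla_{\ov w_j}u)\pi_{w_j}\big)+p^{-1}Q_2(u),\label{Hu}\\
[H,\pi_w]\equiv2\pi_{\dot Rw},\qquad[H,\pi_{\ov w}]\equiv-2\pi_{\ov{\dot Rw}}\mod\cD^2 .\label{Hpi}
\end{gather}
Here $w$ has type $(1,0)$, and $Q_2$ is a second order operator independent of $p$. Although $H$ is not in $\cD^0$, it follows that $[H,\cD^k]\subset\cD^k$.

Consider the Hermitian bundle
\[
\cN_k=\bigoplus_{2l+i=k}\Hom(E,\bE)\otimes(\C^{n'})^{\otimes i}.
\]
We identify $\Hom(E,\bE)$ with the endomorphisms $u$ of $\bE$ such that $u=uI$. To a section $u=(u_{j_1\dots j_i})$ of $\cN_k$ we associate
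\[
\Op(u)=\sum_{2l+i=k}\ \sum_{j_1,\dots,j_i}p^{-l}\,u_{j_1\dots j_i}\,\pi_{w_{j_1}}\cdots\pi_{w_{j_i}}\in\cD^k .
\]
Since $I\Omega=0$, formulas \eqref{Hu} and \eqref{Hpi} give
\begin{equation}\label{HOp}
[H,\Op(u)]\equiv\Op(\cL u)\mod\cD^{k+1},\qquad\cL=\Omega+M_{(1)}+\dots+M_{(i)} .
\end{equation}
Here $\Omega$ acts by left multiplication and $M_{(e)}$ is $M$ acting on the $e$-th index. The endomorphism $\cL$ is Hermitian and non-negative. Its kernel is a subbundle, namely $\End(E)$ in the summand $i=0$ if $k$ is even, and zero if $k$ is odd.

In the K\"ahler case $(1-I)P=0$ and $\pi_{\ov w}P=0$. In general these identities hold after correction.

\begin{proposition}\label{CR}
For every $K\in\N$ the following hold.

\emph{(a)} There are $Y_0\in\cD^1$ and $Y_1,\dots,Y_{n'}\in\cD^2$ such that
\[
(1-I-Y_0)P\in\cS^K,\qquad(\pi_{\ov w_j}-Y_j)P\in\cS^{K+1}.
\]

\emph{(b)} For every $A\in\cD^k$ there is a section $u$ of $\cN_k$ such that
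\[
AP\in\Op(u)P+\cD^{k+1}P+\cS^{k+K}.
\]
\end{proposition}

\begin{proof}
We first show that (a) implies (b) for the same $K$. Expand the vector fields in $A$ in terms of the $w_j$ and $\ov w_j$, and move each $\pi_{\ov w_j}$ to the right. By \eqref{rel}, every commutator that appears has either higher weight, or the same weight and fewer factors $\pi$. By induction on the number of these factors,
\[
A=\Op(u)+\sum_jA_j\pi_{\ov w_j}+A_0(1-I)+A',
\]
with $A_0\in\cD^k$, $A'\in\cD^{k+1}$ and $A_j\in\cD^{k-1}$ (and $A_j=0$ if $k=0$). Multiplying by $P$ on the right and using (a) gives (b).

For $K=0$, (a) holds with all $Y_j=0$. Assume (a), and hence (b), for some $K$. We treat two cases together:
\[
(U,V,e)=(1-I,\ I,\ 0)\qquad\text{and}\qquad(U,V,e)=\big((\pi_{\ov w_j})_j,\ M,\ 1\big).
\]
In the second case $U$ is a column, the matrix $M$ acts on columns, and all statements are meant entrywise. By \eqref{Hu}, \eqref{Hpi} and $HP=0$,
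\begin{equation}\label{start}
(H+V)UP=\big([H,U]+VU\big)P\in\cD^{e+1}P .
\end{equation}

In both cases $\cL+V$ is positive definite. Let $A\in\cD^k$, take $u$ as in (b), and put $A^\circ=\Op\big((\cL+V)^{-1}u\big)$. By \eqref{HOp},
\[
AP\in(H+V)A^\circ P+\cD^{k+1}P+\cS^{k+K}.
\]
Starting from \eqref{start}, apply this successively for $k=e+1,\dots,e+K$. Since $\cD^{e+K+1}P\subset\cS^{e+K+1}$, we obtain $Y\in\cD^{e+1}$ with
\[
(H+V)(U-Y)P\in\cS^{e+K+1}.
\]
Thus (a) holds for $K+1$, provided that
\begin{equation}\label{coerc}
\|s\|_{(m)}\leqslant C_m\|(H+V)s\|_{(m)}\quad\text{for all }m.
\end{equation}

By \eqref{ell} it suffices to prove \eqref{coerc} for $m=0$. For $V=M$ this is clear, because $H\geqslant0$. For $V=I$, write \eqref{H} as $2p\sum_j\pi_{\ov w_j}^*\pi_{\ov w_j}+\Omega+\pi_{v_1}+p^{-1}\Psi'$, with a new vector field $v_1$. Since $\Omega+I\geqslant c>0$, we get
\[
c\|s\|_{(0)}\leqslant\|(H+I)s\|_{(0)}+Ch\|s\|_{(1)} .
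\]
By \eqref{ell}, $\|s\|_{(1)}\leqslant C(\|(H+I)s\|_{(0)}+\|s\|_{(0)})$. This gives \eqref{coerc} for $p\geqslant p_0$, with $p_0$ independent of $K$.
\end{proof}

\section{An estimate without derivatives of the first symbol}\label{s3}

In this section the symbols are smooth. We write
\[
[g]_N=\sum_{j=N}^{N'}h^j|g|_{j,q_2},
\]
where the integer $N'$ depends only on $N$ and the geometric data, and may increase from line to line.

\begin{theorem}\label{onesided}
The operator $C_r$ has order at most $r$ in each argument. For every $N\geqslant1$ and all $f,g\in\cC^\infty(X,\End(E))$,
\begin{equation}\label{one}
\|R_N(f,g)\|_q\leqslant C\,|f|_{0,q_1}[g]_N .
\end{equation}
\end{theorem}

The proof has two steps. We first replace $T_g$ by a differential operator applied to $P$, and then remove its derivatives by integration by parts. The operators constructed below do not depend on $q,q_1,q_2$.

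Let $\cG^k$ be the space of finite sums of expressions $G(g)=Q(g)A$. Here $A\in\cD^j$ for some $j\geqslant k$, and $Q$ is a differential operator from $\End(E)$ to $\End(\bE)$, independent of $p$, of order at most $j$.

\begin{lemma}\label{glemma}
For every $K\geqslant1$ there is $G\in\cG^0$ such that
\[
\|T_fT_g-PfG(g)P\|_q\leqslant C\,|f|_{0,q_1}[g]_K .
\]
\end{lemma}

\begin{proof}
In \eqref{Hu}, each derivative falling on $u$ is accompanied by at least one unit of weight. Therefore $[H,\cG^k]\subset\cG^k$. For the same reason, if $U$ is a differential operator of order $\leqslant k$ from $\End(E)$ to $\cN_k$, then \eqref{HOp} becomes
\begin{equation}\label{HOpg}
[H,\Op(U(g))]\equiv\Op(\cL U(g))\mod\cG^{k+1}.
\end{equation}

Call an expression \emph{negligible} if it is a finite sum of terms $\varphi(H)G(g)S$, where $G\in\cG^K$, $S\in\cS^0$, and $\varphi$ is a bounded function on $\{0\}\cup[\mu_0,\infty[$. Let $\Theta_m$ be the operator equal to $0$ on $\Ker H$ and to $H^{-m}$ on its orthogonal complement. In particular $\Theta_0=1-P$. We claim that
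\begin{equation}\label{claim}
\Theta_mG(g)P\in\cG^0P+\text{negligible}\qquad\text{for all }G\in\cG^k\text{ and }k,m\in\N.
\end{equation}
For $k\geqslant K$ this follows from \eqref{gap}. We argue by descending induction on $k$ and, for fixed $k$, by induction on $m$.

Let $k<K$. We may assume that $G(g)=Q(g)A$ with $A\in\cD^k$ and $\ord Q\leqslant k$. Proposition \ref{CR}(b), with $2K$ in place of $K$, gives
\[
G(g)P\in\Op(U(g))P+\cG^{k+1}P+p^{-K}Q(g)\cS^0,
\]
where $U$ has order $\leqslant k$. The last term is negligible, also after multiplication by $\Theta_m$, since $p^{-K}Q(g)\in\cG^K$. Write $U=U_0+\cL U_1$ with $\cL U_0=0$ and $\ord U_0,\ord U_1\leqslant k$. Put $G_i=\Op(U_i(g))$. By \eqref{HOpg},
\[
[H,G_0]\in\cG^{k+1},\qquad\Op(U(g))\equiv G_0+[H,G_1]\mod\cG^{k+1}.
\]
Since $HP=0$, we have $\Theta_mG_0P=\Theta_{m+1}[H,G_0]P$, which is covered by the induction on $k$. The term $\Theta_m[H,G_1]P=\Theta_mHG_1P$ equals $[H,G_1]P\in\cG^0P$ if $m=0$. It equals $\Theta_{m-1}G_1P$ if $m\geqslant1$, and is then covered by the induction on $m$. This proves \eqref{claim}.

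Now $T_g=gP-\Theta_0gP$ and $T_fT_g=PfT_g$. By \eqref{claim}, it remains to estimate $Pf\varphi(H)G(g)S$ for $G\in\cG^K$. Put $\Gamma=(1+H)^{-n-1}$. By \eqref{ell}, Lemma \ref{schatten}(a) applies to $\Gamma$. We have
\[
Pf\varphi(H)G(g)S=(Pf\Gamma)\,\varphi(H)\,\Gamma(1+H)^{2n+2}G(g)S .
\]
Using $HGS=[H,G]S+G(HS)$ repeatedly, we write $(1+H)^{2n+2}G(g)S$ as a finite sum of terms $h^jQ(g)S'$, with $j\geqslant K$, $\ord Q\leqslant j$ and $S'\in\cS^0$. Each of them contributes at most
\[
Ch^j\|Pf\Gamma\|_{q_1}\|\Gamma Q(g)S'\|_{q_2}\leqslant C|f|_{0,q_1}\,h^j|g|_{j,q_2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{ulemma}
Let $A\in\cD^k$ and $K\in\N$. There are finitely many differential operators $B_l$ from $\End(\bE)$ to $\End(E)$, with $l\in\N$ and $\ord B_l\leqslant\min(l,2l-k)$, such that for all smooth $u$
\[
\Big\|PuAP-\sum_lp^{-l}T_{B_l(u)}\Big\|_q\leqslant Ch^K\|u\|_{L^q}.
\]
An operator of negative order is understood to be zero.
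\end{lemma}

\begin{proof}
Let $\cF^k$ be the space of finite sums of expressions $F(u)=p^{-d}Q(u)A'$, where $\ord Q\leqslant d$, $A'\in\cD^j$ and $d+j\geqslant k$. Thus $uA\in\cF^k$. By \eqref{rel}, multiplication by $\cD^i$ on either side maps $\cF^k$ into $\cF^{k+i}$. By Lemma \ref{schatten}(b),
\begin{equation}\label{Fest}
\|S'^*F(u)S\|_q\leqslant Ch^k\|u\|_{L^q}\qquad\text{for }F\in\cF^k,\quad S,S'\in\cS^0 .
\end{equation}
For $F,F'\in\cF^k$, write $F\sim F'$ if $P(F-F')P$ belongs to $P\cF^{k+1}P$ up to an error of norm at most $Ch^K\|u\|_{L^q}$. We show that every $F\in\cF^k$ is equivalent to a sum of terms $p^{-l}B(u)$, with $B$ valued in $\End(E)$ and of order $\leqslant\min(l,2l-k)$. Applying this for $k,k+1,\dots,K-1$, and then \eqref{Fest}, proves the lemma.

By Proposition \ref{CR}(b) and \eqref{Fest}, it suffices to consider
\begin{equation}\label{normal}
F=p^{-l}Q(u)\pi_{w_{j_1}}\cdots\pi_{w_{j_i}},\qquad\ord Q\leqslant d\leqslant l,\quad2l+i-d=k.
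\end{equation}
If $i\geqslant1$, put $F_1=p^{-l}Q(u)\pi_{w_{j_2}}\cdots\pi_{w_{j_i}}\in\cF^{k-1}$. Then
\[
F=\pi_{w_{j_1}}F_1-p^{-l-1}\big(\nabla_{w_{j_1}}Q(u)\big)\pi_{w_{j_2}}\cdots\pi_{w_{j_i}}.
\]
The adjoint of Proposition \ref{CR}(a) gives $P\pi_{w_{j_1}}=PY+S^*$ with $Y\in\cD^2$ and $S\in\cS^K$. Hence $\pi_{w_{j_1}}F_1\sim0$. The second term has the form \eqref{normal}, with $(l,i,d)$ replaced by $(l+1,i-1,d+1)$.

After $i$ such steps we arrive at $F=p^{-l}Q(u)$, with $\ord Q\leqslant\min(l,2l-k)$. Finally, Proposition \ref{CR}(a) and its adjoint give $F'(1-I)\sim0\sim(1-I)F'$ for every $F'\in\cF^k$. We may therefore replace $Q(u)$ by $\Id\otimes B(u)$, where $B(u)=IQ(u)I$ is viewed as a section of $\End(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onesided}]
Apply Lemma \ref{glemma} with $K=2N$. Write $G(g)=\sum_\alpha Q_\alpha(g)A_\alpha$, with $A_\alpha\in\cD^{k_\alpha}$ and $\ord Q_\alpha\leqslant k_\alpha$. Then apply Lemma \ref{ulemma} to $A_\alpha$ and $u=fQ_\alpha(g)$, with $K=2N+k_\alpha$. We obtain
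\begin{equation}\label{expand}
\Big\|T_fT_g-\sum_{\alpha,l}p^{-l}T_{B_{\alpha,l}(fQ_\alpha(g))}\Big\|_q\leqslant C|f|_{0,q_1}[g]_{2N},
\end{equation}
where $\ord B_{\alpha,l}\leqslant\min(l,2l-k_\alpha)$.

For fixed $f,g$ the right-hand side is $O(p^{-N})$. Taking $q=\infty$ and using uniqueness of the coefficients, we get
\[
C_l(f,g)=\sum_\alpha B_{\alpha,l}(fQ_\alpha(g))\qquad\text{for }l<N.
\]
So $C_l$ has order at most $l$ in $f$. By \eqref{adj} the same is true in $g$.

By Lemma \ref{schatten}(b), a term of the sum in \eqref{expand} with $l\geqslant N$ has norm at most
\[
Ch^{\max(l,k_\alpha)}|f|_{0,q_1}|g|_{k_\alpha,q_2}\leqslant C|f|_{0,q_1}[g]_N .
\]
This proves \eqref{one}.
\end{proof}

For the converse results we need the leading part of $C_r$. For covectors $\xi,\eta$, let $\sigma_r(\xi,\eta)$ be the bilinear map on the fibre of $\End(E)$ obtained as follows. Keep the terms of $C_r$ of order exactly $r$ in both arguments, and replace the derivatives of the first and second argument by $\imat\xi$ and $\imat\eta$. Put
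\[
\beta(\xi,\eta)=\sum_j\kappa_j^{-1}\,\xi(\epsilon_j)\,\eta(\ov\epsilon_j).
\]

\begin{proposition}\label{symbol}
We have $C_1(f,g)=-\sum_j\kappa_j^{-1}(\nabla_{\epsilon_j}f)(\nabla_{\ov\epsilon_j}g)$. For every $r$,
\[
\sigma_r(\xi,\eta)(A,B)=\frac{\beta(\xi,\eta)^r}{r!}\,AB .
\]
\end{proposition}

When $g^{TX}=\omega(\cdot,J\cdot)$, the formula for $C_1$ is due to Ioos \cite{Ioos}.

\begin{proof}
Fix smooth $f,g$. Put $w_j'=\dot R^{-1}w_j$ and $B_g=-\sum_j(\nabla_{\ov w_j}g)\pi_{w_j'}\in\cD^1$. By Proposition \ref{CR}(a), $\pi_{\ov w}P\in\cS^2$ for every $w$ of type $(1,0)$. Taking adjoints gives $PB_gP=O(h^2)$. Since $g$ and its derivatives commute with $\Omega$, formulas \eqref{Hu} and \eqref{Hpi} give $H(g-B_g)P=O(h^2)$. By \eqref{gap} we conclude that
\[
(1-P)gP=B_gP+O(h^2).
\]
Consequently
\begin{align*}
T_{fg}-T_fT_g&=PB_{f^*}^*B_gP+O(h^3)\\
&=-\sum_{j,k}P(\nabla_{w_j}f)(\nabla_{\ov w_k}g)\,\pi_{\ov w_j'}\pi_{w_k'}P+O(h^3).
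\end{align*}
By \eqref{rel}, $\pi_{\ov w_j'}\pi_{w_k'}P\in-p^{-1}R^L(w_k',\ov w_j')P+\cS^3$. Moreover
\[
\sum_{j,k}R^L(w_k',\ov w_j')\,w_j\otimes\ov w_k=\sum_j\kappa_j^{-1}\epsilon_j\otimes\ov\epsilon_j .
\]
This gives the formula for $C_1$, and hence for $\sigma_1$.

Let $r\geqslant2$ and assume the formula for smaller indices. By Theorem \ref{onesided}, the part of total order $2r$ of the associativity relation at order $r$ is
\[
\sum_{i+j=r}\sigma_i(\xi+\eta,\vartheta)\big(\sigma_j(\xi,\eta)(A,B),B'\big)=\sum_{i+j=r}\sigma_i(\xi,\eta+\vartheta)\big(A,\sigma_j(\eta,\vartheta)(B,B')\big).
\]
Since $\beta$ is bilinear, the maps $(A,B)\mapsto\beta^iAB/i!$ satisfy the same relation. So the difference $\tau$ between $\sigma_r$ and its asserted value satisfies
\[
\tau(\xi+\eta,\vartheta)(AB,B')+\tau(\xi,\eta)(A,B)B'=\tau(\xi,\eta+\vartheta)(A,BB')+A\,\tau(\eta,\vartheta)(B,B').
\]
Now $\tau$ is homogeneous of degree $r$ in each covector. The part of degree $(r,1,r-1)$ in $(\xi,\eta,\vartheta)$ therefore comes only from the first term on the right. Hence the derivative of $\tau(\xi,\vartheta)$ with respect to $\vartheta$ vanishes, and $\tau=0$.
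\end{proof}

\section{Expansion of a product with H\"older and Sobolev symbols}\label{s4}

\begin{definition}
Let $N\geqslant1$. A pair $(a,b)$ of non-negative real numbers is \emph{$N$-admissible} if $a+b>2N-2$, or if $a+b=2N-2$ and $a,b\in\N$.
\end{definition}

\begin{theorem}\label{main}
Let $(a,b)$ be $N$-admissible, and let $q,q_1,q_2\in[1,\infty]$ satisfy $1/q=1/q_1+1/q_2$. Let $f\in\cW^a_{q_1}$ and $g\in\cW^b_{q_2}$. For $r<N$ the limit
\[
C_r(f,g):=\lim_{\nu\to\infty}C_r(f_{\leqslant\nu},g_{\leqslant\nu})
\]
exists in the sense of distributions. If $a,b\geqslant r$, it is the integrable section given by the usual formula. The remainder \eqref{rem} satisfies
\begin{equation}\label{mainest}
\|R_{N,p}(f,g)\|_q\leqslant C\,p^{-(\min(a,N)+\min(b,N))/2}\,|f|_{a,q_1}|g|_{b,q_2}.
\end{equation}
\end{theorem}

We start with a consequence of the Leibniz rule. In the lemma and in the proof of the theorem, we omit $q_1$ and $q_2$ from the norms of the first and second symbol.

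\begin{lemma}\label{leibniz}
Let $i,j\in\N$ with $i+j=2r$. Then $C_r(f,g)$ is a finite sum of terms $Q(B(f,g))$. In each term $B$ is bidifferential, of orders $i'\leqslant i$ in $f$ and $j'\leqslant j$ in $g$, and $Q$ is a differential operator of order at most $2r-i'-j'$. Consequently, for smooth $f$ and $g$,
\begin{equation}\label{Cr}
p^{-r}\|T_{C_r(f,g)}\|_q\leqslant C\Big(\sum_{i'\leqslant i}h^{i'}|f|_{i'}\Big)\Big(\sum_{j'\leqslant j}h^{j'}|g|_{j'}\Big).
\end{equation}
\end{lemma}

\begin{proof}
A term of $C_r$ has $i_0$ derivatives on $f$ and $j_0$ on $g$, with $i_0+j_0\leqslant2r$. If $j_0>j$, remove $j_0-j$ derivatives from $g$ by means of $u\,\partial v=\partial(uv)-(\partial u)v$. The total number of derivatives does not increase, and $f$ carries at most $i_0+j_0-j\leqslant i$ of them. The case $i_0>i$ is symmetric. The estimate follows from Lemma \ref{schatten}(b).
\end{proof}

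\begin{proof}[Proof of Theorem \ref{main}]
For each $r<N$, admissibility implies one of the following:
\[
\text{(A)}\quad\lfloor a\rfloor+\lfloor b\rfloor\geqslant2r,\qquad\qquad\text{(B)}\quad a+b>2r\ \text{ and }\ a,b>0.
\]

\smallskip\noindent\textbf{Existence of the limit.}
In case (A), apply Lemma \ref{leibniz} with $i\leqslant a$ and $j\leqslant b$. Each $B(f_{\leqslant\nu},g_{\leqslant\nu})$ converges in $L^1$, so the limit exists. If $a,b\geqslant r$, the same argument applies directly to $C_r$, by Theorem \ref{onesided}.

In case (B), the difference of two consecutive terms of the sequence is
\[
C_r(f_\nu,g_{\leqslant\nu})+C_r(f_{\leqslant\nu-1},g_\nu).
\]
Pair it with a test section, and use Lemma \ref{leibniz} with $(i,j)=(0,2r)$ and $(2r,0)$. By \eqref{LP}, the result is $O(2^{-\nu\min(a,\,b,\,a+b-2r)})$, which is summable.

For fixed $p$ it follows that $R_N(f_{\leqslant\nu},g_{\leqslant\nu})\to R_N(f,g)$. So it suffices to prove \eqref{mainest} for smooth symbols with $|f|_a=|g|_b=1$.

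Put $a'=\min(a,N)$ and $b'=\min(b,N)$. Choose $\nu_0\in\N$ with $h2^{\nu_0}\leqslant1<h2^{\nu_0+1}$. Write $f=f^\flat+f^\sharp$ with $f^\flat=f_{\leqslant\nu_0}$, and decompose $g$ in the same way. By \eqref{LP},
\begin{equation}\label{flatsharp}
h^j|f^\flat|_j\leqslant Ch^{a'}\quad(j\geqslant N),\qquad h^j|f^\sharp|_j\leqslant Ch^a\quad(j\leqslant a).
\end{equation}
The same bounds hold for $g$, with $b'$ and $b$.

\smallskip\noindent\textbf{The mixed terms.}
By \eqref{one} and \eqref{flatsharp}, $\|R_N(f^\sharp,g^\flat)\|_q\leqslant Ch^{a+b'}$. By \eqref{adj}, also $\|R_N(f^\flat,g^\sharp)\|_q\leqslant Ch^{a'+b}$.

\smallskip\noindent\textbf{Two low frequencies.}
Put $K=2N+2$ and write
\[
R_N(f^\flat,g^\flat)=\sum_{r=N}^{K-1}p^{-r}T_{C_r(f^\flat,g^\flat)}+\sum_{\nu,\nu'\leqslant\nu_0}R_K(f_\nu,g_{\nu'}).
\]
Since $C_r$ has order at most $r$ in each argument, a term of the first sum has norm at most $Ch^{2r}|f^\flat|_r|g^\flat|_r\leqslant Ch^{a'+b'}$.

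For the second sum we use \eqref{one}, its adjoint and \eqref{LP}. They give
\begin{align*}
\|R_K(f_\nu,g_{\nu'})\|_q&\leqslant C\,2^{-\nu a'-\nu'b'}\min(h2^\nu,h2^{\nu'})^K\\
&\leqslant C\,(h2^\nu)^{N+1}2^{-\nu a'}\,(h2^{\nu'})^{N+1}2^{-\nu'b'}.
\end{align*}
As $a',b'<N+1$, the sum over $\nu,\nu'\leqslant\nu_0$ is at most $Ch^{a'+b'}$.

\smallskip\noindent\textbf{Two high frequencies.}
Here we bound each term of $R_N(f^\sharp,g^\sharp)$ by $Ch^{a+b}$. For $T_{f^\sharp}T_{g^\sharp}$ this follows from Lemma \ref{schatten} and \eqref{flatsharp}. For $p^{-r}T_{C_r(f^\sharp,g^\sharp)}$ in case (A), it follows from \eqref{flatsharp} and \eqref{Cr} with $i\leqslant a$, $j\leqslant b$.

In case (B) we use the telescoping sum
\[
C_r(f^\sharp,g^\sharp)=\sum_{\nu>\nu_0}\big(C_r(f_\nu,g_{>\nu-1})+C_r(f_{>\nu},g_\nu)\big).
\]
Apply \eqref{Cr} with $(i,j)=(2r,0)$ to the first term, and with $(0,2r)$ to the second. Since $h2^\nu>1$ and $a+b>2r$, we obtain
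\[
p^{-r}\|T_{C_r(f^\sharp,g^\sharp)}\|_q\leqslant C\sum_{\nu>\nu_0}(h2^\nu)^{2r}2^{-\nu(a+b)}\leqslant Ch^{a+b}.
\]
Adding the three contributions gives \eqref{mainest}.
\end{proof}

\begin{corollary}\label{Ck}
Let $k\in\N$ and $f,g\in\cC^k(X,\End(E))$. Then, in operator norm,
\[
T_{f,p}T_{g,p}=\sum_{r=0}^kp^{-r}T_{C_r(f,g),p}+o(p^{-k}).
\]
The same holds in the norm $\|\cdot\|_q$ if $f\in W^{k,q_1}$ and $g\in W^{k,q_2}$ with $q_1,q_2<\infty$. If $k\geqslant1$ and $f,g\in\cC^{k-1,1}$, then $\|R_{k,p}(f,g)\|\leqslant Cp^{-k}|f|_{k,\infty}|g|_{k,\infty}$.
\end{corollary}

\begin{proof}
The pair $(k,k)$ is $(k+1)$-admissible, so the bilinear maps $p^kR_{k+1,p}$ are uniformly bounded on the spaces in question. They tend to zero on smooth pairs, which are dense. The last assertion is \eqref{mainest} with $N=a=b=k$.
\end{proof}

For scalar symbols, $C_1(f,g)-C_1(g,f)=\imat\{f,g\}$, where the Poisson bracket is that of $2\pi\omega$ \cite[Theorem 1.1]{MM08}. Applying the preceding results to $R_2(f,g)-R_2(g,f)$, we get the following.

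\begin{corollary}
For scalar $f\in\cW^a_\infty$ and $g\in\cW^b_\infty$, with $(a,b)$ $2$-admissible,
\[
\Big\|[T_{f,p},T_{g,p}]-\frac{\imat}{p}T_{\{f,g\},p}\Big\|\leqslant Cp^{-(\min(a,2)+\min(b,2))/2}|f|_{a,\infty}|g|_{b,\infty}.
\]
In particular the left-hand side is $O(p^{-2})$ for $f,g\in\cC^{1,1}$. It is $o(p^{-1})$ for $f,g\in\cC^1$.
\end{corollary}

\begin{corollary}\label{trace}
Let $f_1,\dots,f_m\in\cC^k(X,\End(E))$. There are $c_r\in\cC^{k-r}(X,\End(E))$, with $c_0=f_1\cdots f_m$, such that
\begin{gather*}
T_{f_1,p}\cdots T_{f_m,p}=\sum_{r=0}^kp^{-r}T_{c_r,p}+o(p^{-k}),\\
p^{-n}\Tr(T_{f_1,p}\cdots T_{f_m,p})=\sum_{r+l\leqslant k}p^{-r-l}\int_X\Tr[\bb_lc_r]\,dv_X+o(p^{-k}).
\end{gather*}
\end{corollary}

\begin{proof}
For the first formula, use induction on $m$ and apply Corollary \ref{Ck}, with $k-r$ in place of $k$, to $T_{c_r}T_{f_{m+1}}$. The new coefficients $C_j(c_r,f_{m+1})$ are of class $\cC^{k-r-j}$ by Theorem \ref{onesided}. The second formula follows from \eqref{diag}.
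\end{proof}

For $\cC^1$ symbols, the error after the leading term of the normalized trace is thus $O(p^{-1})$. The bound in \cite[Theorem 2.8]{BMMP} is $O(p^{-1/2})$.

\section{Lower bounds for the remainder}\label{s5}

We now show that neither the range nor the exponent in Theorem \ref{main} can be improved, whatever the geometric data.

\begin{theorem}\label{lower}
Let $N\geqslant1$, $a,b\geqslant0$, and let $q,q_1,q_2$ be as in Theorem \ref{main}. Denote by $\mathcal E_p$ the supremum of $\|R_{N,p}(f,g)\|_q$ over all smooth $f,g$ with $|f|_{a,q_1}\leqslant1$ and $|g|_{b,q_2}\leqslant1$. There is $c>0$ such that, for all sufficiently large $p$:

\emph{(a)} $\mathcal E_p\geqslant c\,p^{-(\min(a,N)+\min(b,N))/2}$;

\emph{(b)} $\mathcal E_p=\infty$ if $(a,b)$ is not $N$-admissible.
\end{theorem}

\begin{proof}
If $A=PAP$, then $\|A\|_1\leqslant C\|A\|_q\leqslant C'\|A\|$. Also $|f|_{a,q}\leqslant C|f|_{a,\infty}$. It is therefore enough to bound $\|R_N(f,g)\|_1$ from below in terms of $|f|_{a,\infty}$ and $|g|_{b,\infty}$.

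Fix a chart with first coordinate $x_1$, and a real cut-off function $\chi\neq0$ supported in it. For $|\lambda|\geqslant1$ put
\[
e_\lambda=\chi\,e^{\imat\lambda x_1}\Id_E,\qquad\text{so that}\quad|e_\lambda|_{a,\infty}\leqslant C|\lambda|^a .
\]
The function $\beta_0=\beta(dx_1,dx_1)$ is positive. By Theorem \ref{onesided} and Proposition \ref{symbol},
\begin{equation}\label{osc}
C_r(e_\lambda,e_\mu)=e^{\imat(\lambda+\mu)x_1}(\lambda\mu)^r\Big(\frac{\chi^2\beta_0^r}{r!}\Id_E+O\big(|\lambda|^{-1}+|\mu|^{-1}\big)\Big).
\end{equation}
The $O$-term is estimated in $\cC^\infty$ and supported in the support of $\chi$.

(a) Put $u=(\lambda\mu)^{-N}C_N(e_\lambda,e_\mu)$. By \eqref{osc} there are $\lambda_0\geqslant1$ and $c_1>0$ such that, for $\lambda,\mu\geqslant\lambda_0$,
\[
\|u\|_{L^2}\geqslant c_1,\qquad|u|_{0,\infty}\leqslant C,\qquad|u|_{1,\infty}\leqslant C(\lambda+\mu).
\]
Suppose also that $\lambda,\mu\leqslant\delta/h$, where $\delta>0$ is small. Theorem \ref{main} with $N=a=b=1$ gives $\|T_uT_u^*-T_{uu^*}\|\leqslant C\delta^2$. By \eqref{diag}, $p^{-n}\Tr T_{uu^*}$ is bounded below by a positive constant for large $p$. Since
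\[
p^{-n}\Tr(T_uT_u^*)\leqslant\|T_u\|_1\,|u|_{0,\infty},
\]
we get $\|T_u\|_1\geqslant c_2>0$, with $c_2$ independent of small $\delta$.

Next, Theorem \ref{main} with all three indices equal to $N+1$ gives $\|R_{N+1}(e_\lambda,e_\mu)\|\leqslant C(h^2\lambda\mu)^{N+1}$. Hence
\[
\|R_N(e_\lambda,e_\mu)\|_1\geqslant(h^2\lambda\mu)^N(c_2-C\delta^2)\geqslant\frac{c_2}2\,(h\lambda)^N(h\mu)^N
\]
once $\delta$ is fixed small enough. Take $\lambda=\lambda_0$ if $a\geqslant N$, and $\lambda=\delta/h$ if $a<N$. For large $p$ this choice is allowed, and $(h\lambda)^N\lambda^{-a}$ is a constant multiple of $h^{\min(a,N)}$. Choosing $\mu$ in the same way proves (a).

(b) Put $r=N-1$. Then $r\geqslant1$, and either $a+b<2r$, or $a+b=2r$ with $a,b\notin\N$. Let $\Sigma=\{m\}$ in the first case and $\Sigma=\{1,\dots,m\}$ in the second. Set
\[
f=\sum_{\nu\in\Sigma}2^{-\nu a}e_{2^\nu},\qquad g=\sum_{\nu\in\Sigma}2^{-\nu b}e_{-2^\nu}.
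\]
In both cases $|f|_{a,\infty}$ and $|g|_{b,\infty}$ are bounded independently of $m$. In the second case this is the usual estimate for a lacunary series with non-integer exponent.

Fix $p$ so large that $T_{\chi^2\beta_0^r}\neq0$, which is possible by \eqref{diag}, and let $m\to\infty$. The product $T_fT_g$ stays bounded. For $\nu\neq\nu'$, the symbol $C_j(e_{2^\nu},e_{-2^{\nu'}})$ oscillates with frequency at least $2^{\max(\nu,\nu')-1}$. By integration by parts, its Toeplitz operator decays faster than any power of this frequency. So these terms contribute $O(1)$ in total. Applying \eqref{osc} to the terms with $\nu=\nu'$, we get
\[
R_N(f,g)=-\frac{(-1)^r}{r!\,p^r}\Big(\sum_{\nu\in\Sigma}2^{\nu(2r-a-b)}\Big)T_{\chi^2\beta_0^r}+O\Big(1+\sum_{\nu\in\Sigma}2^{\nu(2r-1-a-b)}\Big).
\]
In both cases the first term tends to infinity and dominates the second.
\end{proof}

\begin{remark}
The error $o(p^{-k})$ in Corollary \ref{Ck} cannot be replaced by any prescribed rate. Let $\theta_p>0$ tend to zero. By Theorem \ref{lower}(a) and the uniform boundedness principle, there are $f,g\in\cC^k$ for which $\|R_{k+1,p}(f,g)\|$ is not $O(\theta_pp^{-k})$.
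\end{remark}

\section{How the remainder determines the regularity of a symbol}\label{s6}

Theorem \ref{lower} concerns whole classes of symbols. We now prove a converse to Theorem \ref{main} for a single symbol. We treat only non-integer exponents.

\begin{theorem}\label{inverse}
Let $N\geqslant1$, $N-1<a<N$ and $f\in\cW^{N-1}_\infty$. Then $f\in\cC^a$ if and only if $\|R_{N,p}(f^*,f)\|=O(p^{-a})$.
\end{theorem}

The proof rests on an identity in the flat model, a complex counterpart of the variance inequalities of Houdr\'e--Kagan \cite{HK}. Let $d\gamma=\pi^{-n}e^{-|\zeta|^2}d\zeta$ on $\C^n$. Let $\Pi$ be the projection of $L^2(\gamma)$ onto the holomorphic functions; its kernel with respect to $\gamma$ is $e^{\zeta\cdot\ov\zeta{}'}$. For matrix-valued functions we use the Hilbert--Schmidt norm pointwise.

\begin{lemma}\label{model}
Let $U$ be a compactly supported function in $W^{N-1,\infty}(\C^n)$. There is a smooth $V$ with $\Delta^NV=0$ such that, in the norm of $L^2(\gamma)$,
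\[
\|U-V\|^2\leqslant\Big|\,\|\Pi U\|^2-\sum_{|\alpha|<N}\frac{(-1)^{|\alpha|}}{\alpha!}\|\partial_{\ov\zeta}^\alpha U\|^2\Big| .
\]
\end{lemma}

\begin{proof}
The operators $\partial_{\ov\zeta_j}$ and their adjoints $\ov\zeta_j-\partial_{\zeta_j}$ in $L^2(\gamma)$ satisfy the canonical commutation relations. Let $U=\sum_{k\in\N}U_k$ be the spectral decomposition for the number operator $\sum_j\partial_{\ov\zeta_j}^*\partial_{\ov\zeta_j}$. Then $U_0=\Pi U$, and for $r<N$
\[
\sum_{|\alpha|=r}\frac1{\alpha!}\|\partial_{\ov\zeta}^\alpha U\|^2=\sum_k\binom kr\|U_k\|^2 .
\]
For $k\geqslant1$ we have $\sum_{r<N}(-1)^r\binom kr=(-1)^{N-1}\binom{k-1}{N-1}$. So the right-hand side of the asserted inequality equals
\[
\sum_{k\geqslant N}\binom{k-1}{N-1}\|U_k\|^2 .
\]
Take $V=\sum_{k<N}U_k$. It satisfies $\partial_{\ov\zeta}^\alpha V=0$ for $|\alpha|=N$. Hence $\Delta^NV=0$, and $V$ is smooth.
\end{proof}

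\begin{proof}[Proof of Theorem \ref{inverse}]
If $f\in\cC^a$, the estimate is Theorem \ref{main} for the pair $(a,a)$. Conversely, assume the estimate. Suppose that $f\in\cW^c_\infty$ with $N-1\leqslant c<a$. We prove that
\begin{equation}\label{boot}
f\in\cC^{c'},\qquad c'=\min\big(a,\tfrac12(N+c)\big).
\end{equation}
Starting from $c=N-1$, finitely many applications of \eqref{boot} give $f\in\cC^a$. All estimates below are uniform in the point $x_0\in X$.

\smallskip\noindent\textbf{Step 1: removing the Taylor polynomial.}
We use the coordinates and trivialization of \eqref{offdiag} at $x_0$. Let $\chi$ be a cut-off function supported in $\{|Z|<\varepsilon\}$ and equal to $1$ near $0$. Let $\psi$ be the Taylor polynomial of $f$ at $0$ of degree $<c$, with $\psi=0$ if $c=0$. Put $u=f-\chi\psi$. Then
\[
|\partial^\alpha u(Z)|\leqslant C|Z|^{c-|\alpha|}\qquad\text{for }|\alpha|\leqslant N-1 .
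\]
The sections $\chi\psi$ are bounded in $\cC^\infty$, and the pairs $(c,N)$ and $(N,c)$ are $N$-admissible. By Theorem \ref{main} and the hypothesis,
\begin{equation}\label{Ru}
\|R_N(u^*,u)\|\leqslant C\big(h^{2a}+h^{N+c}\big)\leqslant Ch^{2c'}.
\end{equation}
Since $R_N=PR_NP$, it follows from \eqref{diag} that $p^{-n}\big|R_N(u^*,u)(x_0,x_0)\big|\leqslant Ch^{2c'}$.

\smallskip\noindent\textbf{Step 2: comparison with the flat model.}
Put $U(Z)=h^{-c}(\chi u)(hZ)$. Its derivatives of order $\leqslant N-1$ are bounded by $C(1+|Z|)^c$. We insert \eqref{offdiag} into
\[
(T_{u^*}T_u)(x_0,x_0)=\iint P(x_0,x)u^*(x)P(x,x')u(x')P(x',x_0)\,dv_X(x)\,dv_X(x').
\]
Points at a fixed distance from $x_0$ contribute $O(p^{-\infty})$. Near $x_0$, the first and last kernels decay exponentially in the rescaled variables, which absorbs all polynomial factors. Hence
\[
p^{-n}h^{-2c}\Tr\big[(T_{u^*}T_u)(x_0,x_0)\big]=\rho\,\|\Pi U\|^2+O(h).
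\]
For $r<N$, Theorem \ref{onesided} and Proposition \ref{symbol} give, where $\chi(hZ)=1$,
\[
h^{2r-2c}\,C_r(u^*,u)(hZ)=(-1)^r\sum_{|\alpha|=r}\frac1{\alpha!}(\partial_{\ov\zeta}^\alpha U)^*\,\partial_{\ov\zeta}^\alpha U+O\big(h(1+|Z|)^{2c+1}\big).
\]
Indeed, the terms of lower order and the variation of the coefficients each gain a factor $h$. Using \eqref{offdiag} again, we get
\[
p^{-n}h^{-2c}\,p^{-r}\Tr\big[T_{C_r(u^*,u)}(x_0,x_0)\big]=\rho\,(-1)^r\sum_{|\alpha|=r}\frac1{\alpha!}\|\partial_{\ov\zeta}^\alpha U\|^2+O(h).
\]
Now $2c'\leqslant N+c\leqslant2c+1$. So Step 1 and Lemma \ref{model} provide $V$ with $\Delta^NV=0$ and $\|U-V\|\leqslant Ch^{c'-c}$.

Let $B_t=\{|\zeta|<t\}$, and let $\|\cdot\|_{B_t}$ be the $L^2$ norm for the normalized Lebesgue measure of $B_t$. For small $t$ choose $p$ with $t\leqslant h\leqslant2t$. The function $v=\psi+h^cV(\cdot/h)$ then satisfies
\begin{equation}\label{approx}
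\Delta^Nv=0,\qquad\|f-v\|_{B_t}\leqslant Ct^{c'}.
\end{equation}

\smallskip\noindent\textbf{Step 3: iteration over scales.}
Let $\Phi(t)$ be the distance in $\|\cdot\|_{B_t}$ from $f$ to the polynomials of degree $<N$, attained at $\psi_t$. We have $\Delta^N(v-\psi_t)=0$. By interior elliptic estimates and \eqref{approx}, the derivatives of order $N$ of $v-\psi_t$ are bounded on $B_{t/2}$ by $Ct^{-N}(\Phi(t)+t^{c'})$. Taylor's formula and \eqref{approx} then give, for $0<\theta\leqslant\frac12$,
\[
\Phi(\theta t)\leqslant C\theta^N\Phi(t)+C\theta^{-n}t^{c'}.
\]
Since $c'<N$, we can fix $\theta$ with $C\theta^N\leqslant\frac12\theta^{c'}$. Iteration yields $\Phi(t)\leqslant Ct^{c'}$.

Since $c'>N-1$, the polynomials $\psi_{2^{-j}}$ converge. Their limit $\psi_0$ has uniformly bounded coefficients and satisfies $\|f-\psi_0\|_{B_t}\leqslant Ct^{c'}$. As $c'<N$, the existence of such a polynomial is preserved by smooth changes of coordinates and of trivialization. It therefore holds uniformly at all points of the charts of a fixed finite atlas. By Campanato's theorem \cite{Cam}, for $N-1<c'<N$ such uniform mean approximation by polynomials of degree $<N$ implies $f\in\cC^{c'}$. This proves \eqref{boot}.
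\end{proof}

\end{document}
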